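\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dH}{\,d\mathcal{H}^{n-1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Xh}{X_{\mathrm{har}}}

\title{\textbf{The Helmholtz decomposition of a $BMO$ type vector field under optimal boundary regularity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We establish the Helmholtz decomposition of the space $vBMO$ in a perturbed half space in $\R^n$ $(n\geq2)$, with no smallness of the perturbation and no $L^2$ condition on the vector field.
For $vBMO\cap L^2$ we treat general unbounded domains.
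Among Lipschitz domains whose normal has logarithmic mean oscillation, we give a geometric condition which is necessary and sufficient for these decompositions.
In particular, they hold for all such domains whose normal has modulus of continuity $\kappa/\log(1/r)$ if and only if $\kappa<\pi$, in every dimension.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Helmholtz decomposition splits a vector field into a solenoidal part and a gradient, and much of the theory of the Stokes and the Navier-Stokes equations rests on it.
In any domain $\Omega\subset\R^n$ we have the orthogonal decomposition
\[
L^2(\Omega)^n=L^2_\sigma(\Omega)\oplus G^2(\Omega),\qquad G^2(\Omega):=\{\nabla q\in L^2(\Omega)^n\mid q\in L^2_{loc}(\Omega)\}.
\]
We write $P$ for the orthogonal projection onto $L^2_\sigma(\Omega)$.
Its analogue in $L^p$, $1<p<\infty$, holds in many smooth domains but not in all of them \cite{Gal}, while its analogue in $L^p\cap L^2$, $2\le p<\infty$, only needs a uniformly smooth boundary \cite{FKS}.
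For $p=\infty$ it fails already in $\R^n$.
As a substitute for $L^\infty$, Giga and Gu introduced a space of $BMO$ vector fields whose normal component is controlled at the boundary.

Let us recall this space.
Let $\Gamma=\partial\Omega$, let $d$ be the distance from $\Gamma$, and let $f_D=\fint_Df$ be the average of $f$ over $D$.
For $\nu\in(0,\infty]$ we set
\[
[f]_{BMO(\Omega)}:=\sup_{B_r(x)\subset\Omega}\fint_{B_r(x)}|f-f_{B_r(x)}|,\qquad
[f]_{b^\nu(\Gamma)}:=\sup_{z\in\Gamma,\ 0<r<\nu}r^{-n}\int_{\Omega\cap B_r(z)}|f|.
\]
The space $vBMO^{\infty,\nu}(\Omega)$ consists of all $v\in L^1_{loc}(\Omega)^n$ with
\[
[v]_{vBMO^{\infty,\nu}(\Omega)}:=[v]_{BMO(\Omega)}+[\nabla d\cdot v]_{b^\nu(\Gamma)}<\infty .
\]
We write $vBMO:=vBMO^{\infty,\infty}$, $vBMOL^2:=vBMO\cap L^2$ and $BMOL^2:=BMO\cap L^2$.

The Helmholtz decomposition of $vBMO$ is known in the half space \cite{GG20} and in a bounded $C^3$ domain \cite{GG23a}.
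For a perturbed half space, Giga and Gu \cite{GG23b} passed to the smaller space $vBMOL^2$ in order to control the behavior at infinity.
They decomposed it when $n\geq3$ and the perturbation is $C^3$ and small.
Later they extended this result to all uniformly $C^3$ domains, again for $n\ge3$ \cite{GG24}.
These works leave open whether the $L^2$ condition is needed in a perturbed half space, what happens for $n=2$, and how smooth the boundary has to be.
The purpose of this paper is to answer these three questions.

We first describe our domains.
We say that $\Omega\ne\R^n$ is \emph{uniformly Lipschitz of type $(\rho,K)$}, where $0<\rho<1/2$, if for each $z\in\Gamma$ there are orthonormal coordinates $x=(x',x_n)$ with origin $z$ and a Lipschitz function $h$ on $\R^{n-1}$ such that
\[
h(0')=0,\qquad|\nabla'h|\le K,\qquad\Omega\cap B_\rho=\{x\in B_\rho\mid x_n>h(x')\}.
\]
Here $B_r=B_r(0)$, and $B'_r$ will denote a ball in $\R^{n-1}$.
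We call $\Omega$ an \emph{$LMO$ domain} (for logarithmic mean oscillation) if in addition
\begin{equation}\label{LMO}
\fint_{B'_r(x')}\big|\nabla'h-(\nabla'h)_{B'_r(x')}\big|\le\frac K{\log(1/r)}\quad\text{whenever}\quad B'_r(x')\subset B'_\rho .
\end{equation}
Such a domain need not be $C^1$.
A \emph{perturbed half space} is a Lipschitz domain with $\Omega\setminus B_R=\R^n_+\setminus B_R$ for some $R\geq1$.
An example is $\R^n_h:=\{x_n>h(x')\}$ with any compactly supported Lipschitz function $h$.

We next attach a number to an $LMO$ domain.
Let $\n$ be the exterior unit normal and $r_k:=\mathrm e^{-k}$.
For $z\in\Gamma$ and integers $k$ with $r_k\le\rho$, let $\n_k$ be the unit vector in the direction of $\int_{\Gamma\cap B_{r_k}(z)}\n\dH$, and let $\Pi_k$ be the orthogonal projection onto $\n_k^\perp$.
With $(a\otimes b)\xi:=(b\cdot\xi)a$, we define the matrices
\[
M(t):=-\frac2{|B_t|}\int_{\Gamma\cap B_t(z)}(y-z)\otimes\n(y)\dH(y),\qquad M_k:=\int_{r_{k+1}}^{r_k}M(t)\,\frac{dt}t,
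\]
which measure the bending of $\Gamma$ at scale $r_k$, and
\[
T_k:=\Pi_{k+1}(I+M_k)\Pi_k,\qquad\Phi_z(k,j):=T_{k-1}\cdots T_j\quad(k>j),\qquad\Phi_z(k,k):=\Pi_k .
\]
The \emph{index} $\gamma(\Omega)$ is the infimum of all $\gamma\geq0$ for which there is a constant $C$ such that
\begin{equation}\label{IND}
|\Phi_z(k,j)|\le C\,(k/j)^\gamma\quad\text{for all}\quad k\geq j\geq\log(1/\rho)
\end{equation}
and all $z\in\Gamma$, where $|\cdot|$ is the operator norm.
Theorem \ref{MOD} below shows that $\gamma(\Omega)=0$ for every uniformly $C^{1,\alpha}$ domain.

A field $w\in L^2_{loc}(\overline\Omega)^n$ is called \emph{solenoidal} if $\int_\Omega w\cdot\nabla\phi=0$ for all $\phi\in C^\infty_{\mathrm c}(\R^n)$.
This is the weak form of $\dv w=0$ in $\Omega$ and $w\cdot\n=0$ on $\Gamma$.
We set
\begin{align*}
vBMO_\sigma(\Omega)&:=\{w\in vBMO(\Omega)\mid w\text{ is solenoidal}\},\\
GvBMO(\Omega)&:=\{\nabla q\in vBMO(\Omega)\mid q\in L^2_{loc}(\Omega)\},
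\end{align*}
and denote their intersection by $\Xh(\Omega)$.
For the half space, $\Xh$ consists of the constant tangential vectors.
Our first main theorem removes the $L^2$ condition.

\begin{theorem}\label{M1}
Let $n\geq2$ and let the $LMO$ domain $\Omega\subset\R^n$ be a perturbed half space.
Then the following are equivalent.
\begin{enumerate}
\item[(i)] $\gamma(\Omega)<1$.
\item[(ii)] $vBMO(\Omega)=vBMO_\sigma(\Omega)+GvBMO(\Omega)$ and $\dim\Xh(\Omega)=n-1$.
\end{enumerate}
If they hold, then every $v\in BMO(\Omega)^n$ has a unique decomposition $v=v_0+\nabla q$ in which $v_0\in vBMO_\sigma(\Omega)$ is orthogonal to $\Xh(\Omega)$ in $L^2(\Omega\cap B_{2R})$, and $[v_0]_{vBMO(\Omega)}\le C(\Omega)[v]_{BMO(\Omega)}$.
In particular,
\[
[v_0]_{vBMO(\Omega)}+[\nabla q]_{vBMO(\Omega)}\le C(\Omega)\,[v]_{vBMO(\Omega)},
\]
and $v\mapsto v_0$ is a bounded linear projection in $vBMO(\Omega)$ with kernel $GvBMO(\Omega)$.
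\end{theorem}

In a general domain the $L^2$ condition cannot simply be dropped: the decomposition of $vBMO$ fails in every exterior domain (Proposition \ref{EXT}).
If we keep it, the shape of $\Omega$ at infinity plays no role.

\begin{theorem}\label{M2}
Let $n\geq2$ and let $\Omega\subset\R^n$ be an $LMO$ domain, bounded or not.
Then the following are equivalent.
\begin{enumerate}
\item[(i)] $\gamma(\Omega)<1$.
\item[(ii)] $P$ is bounded from $BMOL^2(\Omega)^n$ to $vBMOL^2(\Omega)$.
\item[(iii)] $vBMOL^2(\Omega)$ is the topological direct sum of $vBMO(\Omega)\cap L^2_\sigma(\Omega)$ and $vBMO(\Omega)\cap G^2(\Omega)$.
\item[(iv)] $Pv\in BMO(\Omega)^n$ for every $v\in L^\infty(\Omega)^n\cap L^2(\Omega)^n$.
\end{enumerate}
\end{theorem}

The index also determines the optimal smoothness of the boundary.
A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$.
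A uniformly Lipschitz domain with $C^1$ boundary is \emph{uniformly $C^{1,\omega}$} if $|\n(x)-\n(y)|\le\omega(|x-y|)$ for all $x,y\in\Gamma$ with $|x-y|<\rho$.
We set
\[
\ell(\omega):=\inf\left\{\kappa\geq0\;\middle|\;\sup_{0<r<s<1/2}\left(\int_r^s\omega(t)\,\frac{dt}t-\kappa\log\frac{\log r}{\log s}\right)<\infty\right\}\in[0,\infty].
\]
Thus $\ell(\omega)=0$ for H\"older and Dini moduli, and $\ell(\omega)=\kappa$ if $\omega(r)=\kappa/\log(1/r)$ for small $r$.

\begin{theorem}[Optimal modulus of continuity]\label{MOD}
Let $n\geq2$ and let $\omega$ be a modulus.
\begin{enumerate}
\item[(i)] If $\ell(\omega)<\infty$, then every uniformly $C^{1,\omega}$ domain $\Omega$ is an $LMO$ domain with $\gamma(\Omega)\le\ell(\omega)/\pi$.
\item[(ii)] If $\ell(\omega)\geq\pi$, then some uniformly $C^{1,\omega}$ perturbed half space $\R^n_h$ is an $LMO$ domain with $\gamma(\R^n_h)\geq1$.
\end{enumerate}
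Consequently, each of the decompositions in Theorems \ref{M1} and \ref{M2} holds for all uniformly $C^{1,\omega}$ domains of the respective kind if and only if $\ell(\omega)<\pi$.
\end{theorem}

Theorems \ref{M2} and \ref{MOD} contain the decompositions of \cite{GG23a,GG23b,GG24}.
Although Theorem \ref{MOD} settles every modulus, we make no claim about an individual domain outside the $LMO$ class, such as a polygon.

Logarithmic conditions on the boundary are known from $BMO$ estimates without control of the normal component.
Breit, Cianchi, Diening and Schwarzacher \cite{BCDS} proved such an estimate for the Dirichlet problem under \eqref{LMO} with a sufficiently small constant, and showed by a planar example that some smallness is needed.
Dong, Yang and Yang \cite{DYY} treated the Neumann problem, also with variable coefficients.
For the Laplacian their result says that $P$ is bounded in $BMOL^2(\Omega)^n$ if $\Omega$ is bounded and the right hand side of \eqref{LMO} is $o(1/\log(1/r))$.
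Such domains have index zero (Remark \ref{SMALL}), so this case is also contained in Theorem \ref{M2}.

Our strategy does not use the volume and layer potentials of \cite{GG23a,GG23b}.
We fix $z\in\Gamma$ and follow the tangential part $m_k$ of the average of $v_0$ over $\Omega\cap B_{r_k}(z)$.
A Campanato iteration bounds the oscillation of $v_0$ at scale $r_k$ by the data plus $|m_k|/k$.
Hence everything depends on whether $m_k$ grows at most linearly.
By testing the equation with a truncated dipole, we find that $m_{k+1}=T_km_k+f_k$ up to small errors, where $f_k$ is bounded by $[v]_{BMO}$.
The idea of reducing boundary regularity for the Neumann problem to a finite dimensional dynamical system is due to Maz'ya and McOwen \cite{MM}, who used it to study differentiability at a point under a square-Dini condition.
In our setting it leads to the following estimate.

\begin{lemma}[Local estimate]\label{LOC}
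Let $\Omega$ be an $LMO$ domain with $\gamma(\Omega)<1$.
There are $\delta\in(0,1)$ and $C>0$ with the following property.
Let $v\in BMO(\Omega)^n$, let $w=v-\nabla q$ be solenoidal and set $A(x):=[v]_{BMO(\Omega)}+\|w\|_{L^2(\Omega\cap B_1(x))}$.
Then for $0<r<\delta$,
\[
\fint_{B_r(x)}|w-w_{B_r(x)}|\le CA(x)\ \text{ if }B_r(x)\subset\Omega,\qquad
r^{-n}\int_{\Omega\cap B_r(x)}|\nabla d\cdot w|\le CA(x)\ \text{ if }x\in\Gamma.
\]
\end{lemma}

Conversely, the terms $f_k$ can be essentially prescribed by choosing a suitable bounded field $v$.
An argument in the spirit of Datko's stability theorem \cite{Dat} then bounds the index.

\begin{lemma}[Necessity of the index condition]\label{NEC}
Let $\Omega$ be an $LMO$ domain and $\Gamma_0\subset\Gamma$.
Assume that $[Pv]_{BMO(\Omega)}\le C\|v\|_{L^\infty(\Omega)}$ whenever $v$ is supported in $B_1(z)$ for some $z\in\Gamma_0$.
Then \eqref{IND} holds with some $\gamma<1$, uniformly for $z\in\Gamma_0$.
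\end{lemma}

This paper is organized as follows.
In Section \ref{sec:GEO} we compare an $LMO$ domain with half spaces at small scales.
In Section \ref{sec:REC} we derive the recursion for $m_k$.
In Section \ref{sec:L2} we prove Lemmas \ref{LOC} and \ref{NEC} and Theorem \ref{M2}.
In Section \ref{sec:INF} we study the behavior at infinity and prove Theorem \ref{M1}.
Theorem \ref{MOD} is proved in Section \ref{sec:MOD}.

\section{Geometry of an $LMO$ domain at small scales}\label{sec:GEO}

In this section and the next, $\Omega$ is an $LMO$ domain of type $(\rho,K)$ and $z\in\Gamma$ is taken as the origin.
Constants depend only on $n$ and $K$ unless indicated otherwise.
We consider $k\geq k_*$, where $k_*=k_*(n,\rho,K)$ is large and will be increased finitely many times.
We write
\[
\Omega_k:=\Omega\cap B_{r_k},\qquad H_k:=\{y\mid y\cdot\n_k<0\},\qquad\|f\|_k:=\Big(r_k^{-n}\int_{\Omega_k}|f|^2\Big)^{1/2}.
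\]
Note that $|\Omega_k|$ is comparable to $r_k^n$, and $\mathcal H^{n-1}(\Gamma\cap B_{r_k})$ to $r_k^{n-1}$.

\subsection{Extension and trace}\label{sub:TOOL}

We use three classical facts.
\begin{itemize}
\item (John and Nirenberg \cite{JN}) For a ball $B$ and $p<\infty$, $(\fint_B|f-f_B|^p)^{1/p}\le C(n,p)[f]_{BMO(B)}$.
\item (Jones \cite{Jon}) If $D$ is a uniform domain, then each $f\in BMO(D)$ has an extension $\bar f$ with $[\bar f]_{BMO(\R^n)}\le C[f]_{BMO(D)}$, where $C$ depends only on $n$ and the uniformity constants.
Bi-Lipschitz images of a ball, perturbed half spaces and exterior Lipschitz domains are uniform.
\item (Fefferman and Stein \cite{FS}) The Riesz transforms are bounded in $BMO(\R^n)$.
Thus for $F\in BMO(\R^n)^n$ there is $q$ with
\begin{equation}\label{FS}
\Delta q=\dv F\ \text{ in }\R^n,\qquad[\nabla q]_{BMO(\R^n)}\le C[F]_{BMO(\R^n)}.
\end{equation}
\end{itemize}
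The set $\Omega_k$ lies in the uniform subdomain $\{|x'|<r_k,\ 0<x_n-h(x')<(1+K)r_k\}$ of $\Omega$.
Hence
\begin{equation}\label{JN}
\|f-f_{\Omega_k}\|_k+|f_{\Omega_{k+1}}-f_{\Omega_k}|\le C[f]_{BMO(\Omega)}.
\end{equation}
For the same reason, $\nabla q\in L^2_{loc}(\overline\Omega)^n$ implies $q\in H^1(\Omega_k)$.

We fix an integer $l\ge1$ with $\mathrm e^l\geq1+2K$.
Setting $\bar u(x):=u(x',2h(x')-x_n)$ below the graph, we extend $u\in H^1(\Omega_{k-l})$ to $\bar u\in H^1(B_{r_k})$ with
\begin{equation}\label{EXTN}
r_k^{-n/2}\|\nabla\bar u\|_{L^2(B_{r_k})}\le C\|\nabla u\|_{k-l}.
\end{equation}
Integration along vertical lines gives
\begin{equation}\label{TR}
r_k^{-2}\int_\Omega\phi^2+r_k^{-1}\int_\Gamma\phi^2\dH\le C\int_\Omega|\nabla\phi|^2\quad\text{for}\quad\phi\in C^\infty_{\mathrm c}(B_{r_k}).
\end{equation}

\subsection{Approximation by half spaces}

For $\xi\in\R^n$ we introduce the truncated dipole
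\[
\phi_{k,\xi}(y):=\frac2{|B_1|}\,(\xi\cdot y)\int_{r_{k+1}}^{r_k}t^{-n}1_{B_t}(y)\,\frac{dt}t .
\]
This is a Lipschitz function which vanishes outside $B_{r_k}$.
With $\theta:=y/|y|$ and $A_k:=B_{r_k}\setminus B_{r_{k+1}}$,
\begin{equation}\label{DIP}
\nabla\phi_{k,\xi}=\frac2{n|B_1|}\left(r_{k+1}^{-n}1_{B_{r_{k+1}}}\xi-r_k^{-n}1_{B_{r_k}}\xi+1_{A_k}\frac{\xi-n(\xi\cdot\theta)\theta}{|y|^n}\right).
\end{equation}
The definition of $M_k$ and the divergence theorem show that
\begin{equation}\label{MK}
\xi\cdot M_ka=-\int_\Gamma\phi_{k,\xi}\,a\cdot\n\dH=-\int_\Omega a\cdot\nabla\phi_{k,\xi}\quad\text{for}\quad a,\xi\in\R^n.
\end{equation}

\begin{proposition}\label{GEO}
For $k\geq k_*$ the following hold.
\begin{enumerate}
\item[(i)] $\big(\fint_{\Gamma\cap B_{r_k}}|\n-\n_k|^2\dH\big)^{1/2}+|\n_{k+1}-\n_k|\le C/k$.
\item[(ii)] In $B_{3r_k}$, the sets $\Omega$ and $H_k$ differ only within the strip $\{|y\cdot\n_k|\le Cr_k/k\}$.
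\item[(iii)] $|M_k|\le C/k$, and hence $|T_k|\le1+C/k$.
\item[(iv)] $\fint_{\Omega_k}|\Pi_k\nabla d|\le C/k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $r=r_k$, $a:=(\nabla'h)_{B'_{10r}}$, $\tilde h(y'):=h(y')-a\cdot y'$ and $\tilde\n:=(a,-1)/\sqrt{1+|a|^2}$.
By \eqref{LMO} and the John-Nirenberg inequality,
\begin{equation}\label{HT}
\Big(\fint_{B'_{10r}}|\nabla'\tilde h|^{2n}\Big)^{1/2n}\le\frac Ck .
\end{equation}
Since $|\n-\tilde\n|\le|\nabla'\tilde h|$, both $\n_k$ and $\n_{k+1}$ are within $C/k$ of $\tilde\n$, and (i) follows.
Morrey's inequality and $\tilde h(0')=0$ give $|\tilde h|\le Cr/k$ in $B'_{10r}$, which implies (ii).
If we replace $\Omega$ by $H_k$ in the last integral of \eqref{MK}, we get zero because $\phi_{k,\xi}$ is odd on $\partial H_k$.
As $|\nabla\phi_{k,\xi}|\le C|\xi|r^{-n}$, (iii) follows from (ii).

To prove (iv), we define for $\tilde y\in\Gamma\cap B_{3r}$
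\[
G(\tilde y):=\sup\left\{\frac{|(y-\tilde y)\cdot\n_k|}{|y-\tilde y|}\;\middle|\;y\in\Gamma\cap B_{3r},\ y\ne\tilde y\right\}.
\]
We have $|(y-\tilde y)\cdot\tilde\n|\le|\tilde h(y')-\tilde h(\tilde y')|$.
Morrey's inequality on balls centered at $\tilde y'$ therefore yields
\[
G(\tilde y)\le C/k+C\big(\mathcal M(1_{B'_{10r}}|\nabla'\tilde h|^n)(\tilde y')\big)^{1/n},
\]
where $\mathcal M$ is the Hardy-Littlewood maximal operator in $\R^{n-1}$.
Its $L^2$ boundedness and \eqref{HT} give $\int_{\Gamma\cap B_{3r}}G\dH\le Cr^{n-1}/k$.

Let $d$ be differentiable at $x\in\Omega_k$.
Then $\nabla d(x)=(x-y)/d(x)$, where $y\in\Gamma\cap B_{2r}$ is the nearest point.
By (ii), $\tilde y:=x+t\n_k\in\Gamma$ for some $t\in(0,2r)$.
Expanding the inequality $|x-y|^2\le t^2$, we get
\[
|y-\tilde y|^2\le2t\,|(y-\tilde y)\cdot\n_k|,\quad\text{so that}\quad|y-\tilde y|\le2tG(\tilde y).
\]
If $G(\tilde y)\le1/4$, then $d(x)\geq t/2$ and
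\[
|\Pi_k\nabla d(x)|=|\Pi_k(\tilde y-y)|/d(x)\le4G(\tilde y).
\]
The same bound is trivial if $G(\tilde y)>1/4$.
Since $\Pi_kx=\Pi_k\tilde y$ and $\Pi_k$ does not increase $\mathcal H^{n-1}$, the set $\{x\in\Omega_k\mid|\Pi_k\nabla d(x)|>4s\}$ has volume at most $2r\,\mathcal H^{n-1}(\{G>s\})$.
Integrating in $s$, we obtain (iv).
\end{proof}

\begin{remark}\label{SMALL}
If the right hand side of \eqref{LMO} is $o(1/\log(1/r))$ uniformly, the same proof gives $|M_k|=o(1/k)$ uniformly in $z$.
Hence $\gamma(\Omega)=0$.
\end{remark}

\section{A recursion for the averages of a solenoidal field}\label{sec:REC}

\subsection{Comparison with a half ball}

\begin{proposition}\label{MOM}
For $U\in H^1(B_{r_k})$ and $\xi\perp\n_k$,
\[
\int_{H_k}\nabla U\cdot\nabla\phi_{k,\xi}=\xi\cdot\big((\nabla U)_{H_k\cap B_{r_{k+1}}}-(\nabla U)_{H_k\cap B_{r_k}}\big).
\]
\end{proposition}

\begin{proof}
Let $\mu(t):=\xi\cdot(\nabla U)_{H_k\cap B_t}$.
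The first two terms of \eqref{DIP} contribute $\frac1n(\mu(r_{k+1})-\mu(r_k))$.
The third term contains the gradient of $(\xi\cdot y)|y|^{-n}$.
This function is harmonic in $A_k$, its normal derivative vanishes on $\partial H_k$, and its radial derivative is $(1-n)(\xi\cdot\theta)|y|^{-n}$.
Since $\xi\perp\n_k$, the divergence theorem gives
\[
\int_{H_k\cap\partial B_t}U\,\xi\cdot\theta\dH=\tfrac12|B_1|t^n\mu(t).
\]
By Green's formula, the third term contributes $\frac{n-1}n(\mu(r_{k+1})-\mu(r_k))$.
\end{proof}

\begin{proposition}\label{DEC}
There is a constant $C_0$ such that for each integer $L>l$ the following holds for all $k\geq k(L,n,\rho,K)$.
If $u\in H^1(\Omega_k)$ satisfies $\int_\Omega\nabla u\cdot\nabla\phi=0$ for all $\phi\in C^\infty_{\mathrm c}(B_{r_k})$, then there is $b\perp\n_k$ with
\[
|b|\le C_0\|\nabla u\|_k,\qquad\|\nabla u-b\|_{k+L}\le C_0\,\mathrm e^{-L}\|\nabla u\|_k .
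\]
\end{proposition}

\begin{proof}
Fix $L$ and suppose that there is a sequence of counterexamples with $k\to\infty$.
We rescale them so that $r_k=1$ and $\|\nabla u\|_k=1$, and call them $\Omega^i$ and $u^i$.
Let $s=\mathrm e^{-l}$.
By \eqref{EXTN} we may assume, after subtracting constants and passing to a subsequence, that $\bar u^i\to U$ weakly in $H^1(B_s)$ and strongly in $L^2(B_s)$.
We may also assume that the vectors $\n_k$ converge.
By Proposition \ref{GEO} (ii), $1_{\Omega^i}\to1_H$ almost everywhere in $B_1$, where $H$ is the limiting half space.

It follows that $\int_H\nabla U\cdot\nabla\phi=0$ for $\phi\in C^\infty_{\mathrm c}(B_s)$.
Moreover, for $\eta\in C^\infty_{\mathrm c}(B_s)$,
\[
\int_{\Omega^i}\eta|\nabla u^i|^2=-\int_{\Omega^i}u^i\nabla u^i\cdot\nabla\eta\ \longrightarrow\ -\int_HU\nabla U\cdot\nabla\eta=\int_H\eta|\nabla U|^2 .
\]
Thus $1_{\Omega^i}\nabla u^i\to1_H\nabla U$ strongly in $L^2(B_{s/2})$.
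The even reflection $U^*$ of $U|_H$ is harmonic in $B_s$.
Hence $b^*:=\nabla U^*(0)$ is tangent to $\partial H$, $|b^*|\le C$, and $|\nabla U^*(y)-b^*|\le C|y|$ in $B_{s/2}$, with $C$ independent of $L$.
If $C_0$ is large compared with this $C$, then $b:=\Pi_kb^*$ satisfies both inequalities for large $i$.
This is a contradiction.
\end{proof}

\subsection{Oscillation estimate and recursion}

For $v\in L^2(\Omega_k)^n$ we define the vector $f_k\perp\n_k$ by
\begin{equation}\label{FK}
\xi\cdot f_k:=\xi\cdot(v_{\Omega_{k+1}}-v_{\Omega_k})-\int_\Omega(v-v_{\Omega_k})\cdot\nabla\phi_{k,\xi}\quad\text{for}\quad\xi\perp\n_k .
\end{equation}
Clearly $|f_k|\le C\|v-v_{\Omega_k}\|_k$.

\begin{proposition}\label{REC}
Let $k_0\geq k_*$, let $v\in L^2_{loc}(\overline\Omega)^n$ and let $w=v-\nabla q$ be solenoidal.
Assume that
\[
N:=\|w\|_{k_0}+\sup_{k\geq k_0}\|v-v_{\Omega_k}\|_k<\infty,
\]
and set $m_k:=\Pi_kw_{\Omega_k}$ and $Y_k:=N+|m_k|/k$.
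Then, with $C$ independent of $k_0$,
\begin{align}
\|w-m_k\|_k&\le CY_k&&\text{for}\quad k\geq k_0,\label{R1}\\
|m_{k+1}-T_km_k-f_k|&\le Ck^{-1/2}Y_k&&\text{for}\quad k\geq k_0+l.\label{R2}
\end{align}
\end{proposition}

\begin{proof}
Let $E_k:=\|w-m_k\|_k=\min_{a\perp\n_k}\|w-a\|_k$.
For a given $k$ we set
\[
g:=v-v_{\Omega_k},\qquad u(y):=q(y)-(v_{\Omega_k}-m_k)\cdot y .
\]
Then $w=m_k+g-\nabla u$, and so
\begin{equation}\label{EQ}
\int_\Omega\nabla u\cdot\nabla\phi=\int_\Omega g\cdot\nabla\phi+\int_\Gamma\phi\,m_k\cdot\n\dH
\end{equation}
for every Lipschitz function $\phi$ which vanishes outside $B_{r_k}$.

\emph{Step 1: one step of decay.}
We have $m_k\cdot\n=m_k\cdot(\n-\n_k)$.
By Proposition \ref{GEO} (i) and \eqref{TR}, the right hand side of \eqref{EQ} is bounded by $CY_kr_k^n\|\nabla\phi\|_k$.
The Riesz representation theorem, applied in the closure of $C^\infty_{\mathrm c}(B_{r_k})$ in $H^1(\Omega_k)$, gives a solution $u_2$ of \eqref{EQ} with $\|\nabla u_2\|_k\le CY_k$.
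Then $u_1:=u-u_2$ satisfies the hypothesis of Proposition \ref{DEC}, and $\|\nabla u_1\|_k\le E_k+CY_k$.
With the resulting vector $b$ we write
\[
w-(m_k-b)=g-\nabla u_2-(\nabla u_1-b).
\]
The distance from $m_k-b\in\n_k^\perp$ to $\n_{k+L}^\perp$ is at most $CL|m_k-b|/k$.
Therefore
\[
E_{k+L}\le\big(C_0\mathrm e^{-L}+C(L)/k\big)E_k+C(L)Y_k .
\]
We fix $L>l$ with $C_0\mathrm e^{-L}\le1/16$ and increase $k_*$.
With some $C_1\geq1$ we obtain
\begin{equation}\label{ST}
E_{k+L}\le\tfrac18E_k+C_1Y_k\quad\text{for}\quad k\geq k_0 .
\end{equation}

\emph{Step 2: iteration.}
Let $0\le i\le L$.
Since $|\Pi_{k+i}m_k-m_k|\le C|m_k|/k$, we have
\begin{equation}\label{NB}
E_{k+i}+|m_{k+i}-m_k|\le C(E_k+Y_k).
\end{equation}
For $k\geq L$ this gives $Y_k\le2Y_{k+i}+C(E_k+Y_k)/k$.
Hence, for any fixed $\Lambda>0$ and $k$ large depending on $\Lambda$,
\begin{equation}\label{CMP}
E_k\le\Lambda Y_k\quad\text{implies}\quad Y_k\le4Y_{k+i}\quad\text{for}\quad0\le i\le L.
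\end{equation}
We take $\Lambda=8C_1$.
We have $E_{k_0}\le N\le\Lambda Y_{k_0}$.
If $E_k\le\Lambda Y_k$, then \eqref{ST} and \eqref{CMP} give $E_{k+L}\le2C_1Y_k\le\Lambda Y_{k+L}$.
This proves \eqref{R1} for $k=k_0,k_0+L,k_0+2L,\dots$, and \eqref{NB} and \eqref{CMP} give it for the other $k$.
Increasing $k_*$ again, we may apply \eqref{CMP} with the constant of \eqref{R1}.
Thus $Y_{k-l}\le4Y_k$ for $k\geq k_0+l$.

\emph{Step 3: the recursion.}
Let $k\geq k_0+l$.
By Step 2 and \eqref{NB}, $\|\nabla u\|_{k-l}\le CY_k$.
Hence $\|\nabla\bar u\|_{L^2(B_{r_k})}\le Cr_k^{n/2}Y_k$ by \eqref{EXTN}.
We apply Proposition \ref{MOM} to $\bar u$ and a unit vector $\xi\perp\n_k$, and replace $H_k$ by $\Omega$ on both sides.
Within $B_{r_k}$ these two sets differ by a set of volume at most $Cr_k^n/k$, so the Cauchy-Schwarz inequality gives
\begin{align*}
\int_\Omega\nabla u\cdot\nabla\phi_{k,\xi}&=\xi\cdot\big((\nabla u)_{\Omega_{k+1}}-(\nabla u)_{\Omega_k}\big)+O(k^{-1/2}Y_k)\\
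&=\xi\cdot(v_{\Omega_{k+1}}-v_{\Omega_k})-\xi\cdot(w_{\Omega_{k+1}}-m_k)+O(k^{-1/2}Y_k).
\end{align*}
By \eqref{EQ} and \eqref{MK}, the left hand side equals $\int_\Omega g\cdot\nabla\phi_{k,\xi}-\xi\cdot M_km_k$.
In view of \eqref{FK}, the vector $Z:=w_{\Omega_{k+1}}-m_k-M_km_k$ satisfies $\Pi_kZ=f_k+O(k^{-1/2}Y_k)$.
Finally, $m_{k+1}-T_km_k=\Pi_{k+1}Z$, $|Z|\le CY_k$ and $|\Pi_{k+1}-\Pi_k|\le C/k$.
This proves \eqref{R2}.
\end{proof}

\section{The Helmholtz projection in an $LMO$ domain}\label{sec:L2}

\subsection{Sufficiency of the index condition}

\begin{proof}[Proof of Lemma \ref{LOC}]
We fix $\gamma\in[0,1)$ for which \eqref{IND} holds.
We may assume $r_{k_*}<1/2$, and we set $\delta:=r_{k_*}/2$ and $k_1:=k_*+l$.
Let $z\in\Gamma$ and apply Proposition \ref{REC} with $k_0=k_*$.
By \eqref{JN}, $N\le CA(x)$ for all $x$ with $|x-z|\le\delta$.
Clearly $|m_k|\le CN$ for $k_*\le k\le k_1$.
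For $k>k_1$ we have
\[
m_k=\Phi_z(k,k_1)m_{k_1}+\sum_{j=k_1}^{k-1}\Phi_z(k,j+1)(m_{j+1}-T_jm_j).
\]
By \eqref{R2}, $|m_{j+1}-T_jm_j|\le C(N+j^{-3/2}|m_j|)$.
Since $\gamma<1$, we have $\sum_{j<k}(k/j)^\gamma\le Ck$ and $(k/j)^\gamma\le k/j$.
Therefore
\[
\frac{|m_k|}k\le CN+C\sum_{j=k_1}^{k-1}j^{-3/2}\,\frac{|m_j|}j .
\]
The discrete Gronwall inequality and \eqref{R1} yield
\begin{equation}\label{BD}
|m_k|\le CNk,\qquad\|w-m_k\|_k\le CN\quad\text{for}\quad k\geq k_* .
\end{equation}
As $|\nabla d\cdot w|\le|w-m_k|+|\Pi_k\nabla d|\,|m_k|$, Proposition \ref{GEO} (iv) gives $\fint_{\Omega_k}|\nabla d\cdot w|\le CN$.
This proves the second estimate of the lemma.

For the first one, let $x\in\Omega$, $s:=\min(d(x),\delta)$ and
\[
\Theta(t):=\Big(\fint_{B_t(x)}|w-w_{B_t(x)}|^2\Big)^{1/2}\quad\text{for}\quad0<t\le s.
\]
We claim that $\Theta(s)\le CA(x)$.
This is clear if $s=\delta$.
Otherwise, let $z\in\Gamma$ be nearest to $x$ and let $r_{k+1}<2s\le r_k$.
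Then $B_s(x)\subset\Omega\cap B_{r_k}(z)$, and the claim follows from \eqref{BD}.
In $B_t(x)$, the function $q$ is the sum of a harmonic function and the solution $q_2\in H^1_0(B_t(x))$ of $\Delta q_2=\dv(v-v_{B_t(x)})$.
The interior estimate for harmonic functions, the energy estimate and the John-Nirenberg inequality give
\[
\Theta(\lambda t)\le C\lambda\,\Theta(t)+C\lambda^{-n/2}[v]_{BMO(\Omega)}\quad\text{for}\quad0<\lambda\le1 .
\]
Fixing $\lambda$ with $C\lambda\le1/2$ and iterating, we get $\Theta(r)\le CA(x)$ for all $r\le s$.
\end{proof}

\subsection{Necessity of the index condition}

\begin{proof}[Proof of Lemma \ref{NEC}]
We take $z\in\Gamma_0$ as the origin and write $\Phi=\Phi_z$.
By Proposition \ref{GEO} (iii),
\begin{equation}\label{DB}
|\Phi(j',j)|\le C\quad\text{for}\quad k_*\le j\le j'\le2j .
\end{equation}

\emph{Step 1: a summed estimate.}
Let $i\geq k_*+l$, $k\geq2i$ and $|\zeta|=1$.
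The constants in this step do not depend on $z$, $i$, $k$ or $\zeta$.
Set $\eta_j:=\Phi(k,j)^{\mathrm T}\zeta$, so that $\eta_j\perp\n_j$ and $\eta_j=T_j^{\mathrm T}\eta_{j+1}$.
For $i\le j<k$, let $b_j:=\Pi_j\eta_{j+1}/|\eta_{j+1}|$, with $b_j:=0$ if $\eta_{j+1}=0$.
We define
\[
v(y):=-(\theta\cdot b_j)\,\n_j\quad\text{for}\quad y\in\Omega\cap A_j,\quad i\le j<k,
\]
and $v:=0$ elsewhere.
Then $|v|\le1$.

The function $\theta\cdot b_j$ has integral zero over $H_j\cap A_j$.
By Proposition \ref{GEO} (ii), it follows that $|v_{\Omega_j}|\le C/j$ for $j\geq i$.
Inserting \eqref{DIP} in \eqref{FK} and using Proposition \ref{GEO} (ii) again, we obtain for $i\le j<k$ and unit vectors $\xi\perp\n_j$
\[
\xi\cdot f_j=\frac2{|B_1|}\int_{H_j\cap\partial B_1}(\xi\cdot\theta)(b_j\cdot\theta)\,|\theta\cdot\n_j|\dH(\theta)+O(1/j).
\]
Thus $f_j=c_nb_j+O(1/j)$, where $c_n:=2|B_1|^{-1}\int_{B'_1}y_1^2\,dy'>0$.

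We apply Proposition \ref{REC} to $w=Pv$ with $k_0=i-l$.
Since $\|w\|_{L^2(\Omega)}\le\|v\|_{L^2(\Omega)}\le Cr_i^{n/2}$, we have $N+|w_{\Omega_i}|\le C$.
The hypothesis and \eqref{JN} then give $|m_j|\le Cj$, so that $Y_j\le C$ for $j\geq i$.
By \eqref{R2},
\[
m_{j+1}=T_jm_j+c_nb_j+O(j^{-1/2})\quad\text{for}\quad i\le j<k.
\]
Moreover, $b_j\cdot\eta_{j+1}\geq(1-C/j)|\eta_{j+1}|$.
Hence, if $i$ is large,
\[
\eta_{j+1}\cdot m_{j+1}-\eta_j\cdot m_j\geq\tfrac12c_n|\eta_{j+1}| .
\]
Summing over $j$, we get $\sum_{j=i+1}^k|\eta_j|\le Ck+C|\eta_i|$.
By \eqref{DB}, $|\eta_i|\le C|\eta_j|$ for $i<j\le2i$, and so $|\eta_i|\le(C/i)\sum_{j=i+1}^k|\eta_j|$.
We now fix $i$ so large that this term can be absorbed.
Letting $\zeta$ run through an orthonormal basis, we conclude that
\begin{equation}\label{SUM}
\sum_{j=i+1}^k|\Phi(k,j)|\le Ck\quad\text{for all}\quad k\geq2i .
\end{equation}

\emph{Step 2: improvement of the exponent.}
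Let $j>i$ and $k\geq2j$.
By \eqref{DB}, $|\Phi(k,j)|\le C|\Phi(k,j')|$ for $j\le j'\le2j$.
Summing over $j'$ and using \eqref{SUM}, we get
\begin{equation}\label{LIN}
|\Phi(k,j)|\le Ck/j .
\end{equation}
By \eqref{DB} this holds for all $k\geq j>i$.
Let $\Lambda\geq2$ be an integer and $k=\Lambda j$.
From $\Phi(k,j)=\Phi(k,j')\Phi(j',j)$ and \eqref{LIN} we see that $|\Phi(k,j)|/j'\le C|\Phi(k,j')|/j$ for $j\le j'\le k$.
Summing over $j'$ and using \eqref{SUM} once more, we obtain
\[
|\Phi(\Lambda j,j)|\log\Lambda\le C\Lambda .
\]
We fix $\Lambda$ such that $|\Phi(\Lambda j,j)|\le\Lambda/2$ for all $j>i$.
If $\Lambda^sj\le k<\Lambda^{s+1}j$, then iteration and \eqref{LIN} give
\[
|\Phi(k,j)|\le C\Lambda(\Lambda/2)^s\le C\Lambda\,(k/j)^\gamma,\qquad\gamma:=1-\frac{\log2}{\log\Lambda}<1 .
\]
The finitely many factors $T_j$ with $j\le i$ are bounded uniformly in $z$, so \eqref{IND} follows.
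\end{proof}

\begin{proof}[Proof of Theorem \ref{M2}]
Assume (i) and let $v\in BMOL^2(\Omega)^n$.
The field $w=Pv$ is solenoidal, $v-w$ is a gradient, and $\|w\|_{L^2(\Omega)}\le\|v\|_{L^2(\Omega)}$.
In $[w]_{vBMO(\Omega)}$, the balls of radius $r<\delta$ are controlled by Lemma \ref{LOC}, and the others by $C\delta^{-n/2}\|w\|_{L^2(\Omega)}$.
This gives (ii).
By (ii), both $P$ and $I-P$ are bounded in $vBMOL^2(\Omega)$, which is (iii).
Since bounded fields belong to $vBMO(\Omega)$, (iii) implies (iv).
If (iv) holds, then $P$ is bounded from $L^\infty\cap L^2$ to $BMOL^2$ by the closed graph theorem.
Lemma \ref{NEC} with $\Gamma_0=\Gamma$ now gives (i).
\end{proof}

\section{Decomposition without square integrability}\label{sec:INF}

In this section constants may depend on $\Omega$.
We write $[\cdot]$ for the seminorm of $BMO(\R^n)$.

\subsection{The half space}

We call $(V,W)$ a \emph{half space pair} if $V,W\in BMO(\R^n)^n$, $W'$ is even and $W_n$ is odd in $x_n$, $\dv W=0$ in $\R^n$, and $V-W$ is a gradient in $\R^n_+$.
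By testing with even functions we see that $W$ is then solenoidal in $\R^n_+$.
The next proof is the reflection argument of \cite{GG20}, preceded by the subtraction of a gradient which takes care of the normal component.

\begin{proposition}\label{HS}
For each $V\in BMO(\R^n)^n$ there is a half space pair $(V,W)$ with $[W]\le C[V]$.
\end{proposition}

\begin{proof}
Take $\varphi\in C^\infty_{\mathrm c}(B_{1/2})$ with integral one, and set $\alpha(x):=\int\varphi(y)V_n(x+x_ny)\,dy$ for $x_n>0$.
The $x$-derivatives of the kernel $x_n^{-n}\varphi((\cdot-x)/x_n)$ have integral zero.
Hence
\begin{equation}\label{AL}
x_n|\nabla\alpha(x)|+\fint_{B_{x_n/2}(x)}|V_n-\alpha|\le C[V].
\end{equation}
In $\R^n_+$ we define
\[
F:=V-\nabla(x_n\alpha)=(V',V_n-\alpha)-x_n\nabla\alpha,
\]
and we extend $F'$ evenly and $F_n$ oddly.
We claim that $[F]\le C[V]$.
The term $x_n\nabla\alpha$ is bounded and even reflection is bounded in $BMO$, so we only need to consider the odd extension of $V_n-\alpha$.
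On $B_r(x)$ with $r\le|x_n|/2$, its mean oscillation is at most $C[V]$ by the gradient bound in \eqref{AL}.
For any other ball, we cover its intersection with each half space by balls $B_{|y_n|/2}(y)\subset B_{Cr}(x)$ with bounded overlap.
Then \eqref{AL} bounds the average of the absolute value by $C[V]$.
This proves the claim.

Since $\dv F$ is even, we may take $q$ in \eqref{FS} to be even.
Then $W:=F-\nabla q$ has the required properties.
\end{proof}

\subsection{The perturbed half space}

In this subsection the $LMO$ domain $\Omega$ is a perturbed half space.

\begin{proposition}\label{GL}
Let $(V,W)$ be a half space pair and $A:=[V]+[W]+\|V\|_{L^2(B_{5R})}+\|W\|_{L^2(B_{5R})}$.
Then there is a solenoidal field $w$ in $\Omega$ such that $V-w$ is a gradient in $\Omega$ and
\begin{equation}\label{GLE}
\|w-W\|_{L^2(\Omega)}+\|w-W\|_{L^\infty(\Omega\setminus B_{3R})}\le CA .
\end{equation}
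If $\gamma(\Omega)<1$, then also $[w]_{vBMO(\Omega)}\le CA$.
\end{proposition}

\begin{proof}
We write $V-W=\nabla p$ in $\R^n_+$, where $p$ has average zero in $\R^n_+\cap B_{2R}$.
Let $\chi$ be a smooth function which is $0$ near $\overline{B_R}$ and $1$ outside $B_{2R}$.
The field $w_1:=V-\nabla(\chi p)$ is defined in $\Omega$, equals $W$ outside $B_{2R}$, and satisfies $\|w_1-W\|_{L^2(\Omega)}\le CA$.
For $\phi\in C^\infty_{\mathrm c}(\R^n)$ we have $\int_{\R^n_+}W\cdot\nabla(\chi\phi)=0$, and therefore
\[
\int_\Omega w_1\cdot\nabla\phi=\int_{\Omega\cap B_{2R}}\big((w_1-\chi W)\cdot\nabla\phi-\phi\,W\cdot\nabla\chi\big)=:\mathcal L(\phi).
\]
The functional $\mathcal L$ vanishes on constants because $\int_{\R^n_+}W\cdot\nabla(1-\chi)=0$.
By the Poincar\'e inequality in the bounded Lipschitz domain $\Omega\cap B_{2R}$, it defines a functional of $\nabla\phi\in G^2(\Omega)$ with norm at most $CA$.
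Let $\nabla p_1\in G^2(\Omega)$ represent it.
Then $w:=w_1-\nabla p_1$ is solenoidal.
The even reflection of $p_1$ is harmonic outside $\overline{B_{2R}}$, so the mean value property gives \eqref{GLE}.

Now let $\gamma(\Omega)<1$.
Lemma \ref{LOC} controls all balls $B_r(x)$ with $r<\delta$ and $|x|<4R$.
Every other ball has radius at least $\delta$ or does not meet $B_{3R}$.
For such a ball, \eqref{GLE} gives
\[
r^{-n}\int_{\Omega\cap B_r(x)}\big(|w-W|+1_{B_{3R}}|W|\big)\le CA .
\]
Hence $[w]_{BMO(\Omega)}\le CA$.
It remains to show that $\int_D|\nabla d\cdot W|\le CAr^n$, where $x\in\Gamma$ and $D:=(\Omega\cap B_r(x))\setminus B_{3R}$ is not empty.
In this case $|x_n|\le r$, since either $x_n=0$, or $|x|\le R$ and $r\geq2R$.
As $W_n$ is odd, we have
\[
\int_D|W_n|\le\int_{B_{2r}(x',0)}|W_n|\le C[W]r^n .
\]
At almost every $y\in D$, either $\nabla d(y)=\e_n$ or the point of $\Gamma$ nearest to $y$ lies in $\overline{B_R}$.
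In the latter case $|y|-R\le d(y)\le y_n+R$.
This implies $|y|\le3y_n\le6r$ and
\[
|\nabla d(y)-\e_n|^2=2\big(1-\partial_nd(y)\big)\le2\Big(1-\frac{y_n-R}{d(y)}\Big)\le\frac{4R}{d(y)}\le\frac{6R}{|y|}.
\]
Since $\fint_{B_s}|W|\le CA\log(2+s)$ for $s\geq1$, a dyadic decomposition yields
\[
\int_D|(\nabla d-\e_n)\cdot W|\le C\int_{3R\le|y|\le6r}|y|^{-1/2}|W|\,dy\le CAr^n .\qedhere
\]
\end{proof}

Let $X$ be the space of all solenoidal gradient fields $\nabla u$ in $\Omega$ such that $\fint_{\Omega\cap B_s}|\nabla u|=o(s)$ as $s\to\infty$.
Fields in $L^2(\Omega)^n$ satisfy this growth condition, and so do fields in $BMO(\Omega)^n$ by Jones' theorem.
In particular, $\Xh(\Omega)=X\cap vBMO(\Omega)$.

\begin{proposition}\label{KER}
We have $\dim X=n-1$ and $X\cap L^2(\Omega)^n=\{0\}$.
If $\gamma(\Omega)<1$, then $X=\Xh(\Omega)$.
\end{proposition}

\begin{proof}
Let $\nabla u\in X$.
The even reflection of $u$ is harmonic outside $\overline{B_R}$, and its gradient is $o(|x|)$ by the mean value property.
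Its expansion in spherical harmonics therefore has the form
\[
u(x)=c_0+a\cdot x+c_1E(x)+u_1(x),\qquad|u_1(x)|+|x|\,|\nabla u_1(x)|=O(|x|^{1-n}),
\]
where $E$ is the fundamental solution of $-\Delta$ and $a_n=0$.
Since $\nabla u$ is solenoidal, its flux through large half spheres vanishes, and hence $c_1=0$.
If $a=0$, then
\[
\int_{\Omega\cap B_s}|\nabla u|^2=\int_{\R^n_+\cap\partial B_s}(u-c_0)\,\partial_ru\dH\to0\quad\text{as}\quad s\to\infty .
\]
Thus the linear map $\nabla u\mapsto a$ from $X$ to $\e_n^\perp$ is injective, and $X\cap L^2(\Omega)^n=\{0\}$.
Conversely, let $a\perp\e_n$.
Proposition \ref{GL} for the pair $(0,a)$ gives $w\in X$ with $w-a\in L^2(\Omega)^n$, so the map is onto.
If $\gamma(\Omega)<1$, this $w$ belongs to $vBMO(\Omega)$.
\end{proof}

\begin{remark}
If $w\in L^2(\Omega)^n$ is solenoidal, then $w-Pw\in X\cap L^2(\Omega)^n=\{0\}$.
Hence, in a perturbed half space, the space $vBMO\cap L^2_\sigma$ of Theorem \ref{M2} is the space $vBMOL^2_\sigma$ of \cite{GG23b}.
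\end{remark}

\begin{proof}[Proof of Theorem \ref{M1}]
Assume (i).
By Proposition \ref{KER}, $\dim\Xh(\Omega)=n-1$.
Let $v\in BMO(\Omega)^n$, let $V$ be its Jones extension and let $W$ be given by Proposition \ref{HS}.
Constant vectors are gradients and $W_{B_{5R}}\perp\e_n$.
We may therefore subtract from $V$ and $W$ their averages over $B_{5R}$, after which $A\le C[v]_{BMO(\Omega)}$.
Proposition \ref{GL} gives $w\in vBMO_\sigma(\Omega)$ such that $v-w$ is a gradient and
\[
[w]_{vBMO(\Omega)}+\|w\|_{L^2(\Omega\cap B_{2R})}\le C[v]_{BMO(\Omega)} .
\]
The elements of $\Xh(\Omega)$ are harmonic, so the $L^2(\Omega\cap B_{2R})$ norm is a norm on this finite dimensional space.
Subtracting from $w$ its orthogonal projection onto $\Xh(\Omega)$, we obtain $v_0$ with the stated estimate.
Two admissible choices of $v_0$ differ by an element of $\Xh(\Omega)$ which is orthogonal to itself.
Hence $v_0$ is unique and depends linearly on $v$.
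If $v\in vBMO(\Omega)$, then $\nabla q=v-v_0\in GvBMO(\Omega)$.
This proves (ii) and the remaining assertions.

Assume (ii).
Comparing dimensions, we see that $X=\Xh(\Omega)$.
Let $v$ be a bounded field which vanishes outside $B_{R+2}$, and write $v=v_0+\nabla q$ according to (ii).
Then $v_0-Pv\in X$, and so $Pv\in BMO(\Omega)^n$.
By the closed graph theorem, the hypothesis of Lemma \ref{NEC} holds for $\Gamma_0=\Gamma\cap B_{R+1}$.
For $z\in\Gamma\setminus B_{R+1}$ we have $M_k=0$ and $|\Phi_z(k,j)|\le1$.
Hence $\gamma(\Omega)<1$.
\end{proof}

\subsection{Exterior domains}

\begin{proposition}\label{EXT}
Let $n\geq2$ and let $\Omega$ be an $LMO$ domain which contains $\R^n\setminus B_R$, where $R\ge1$.
\begin{enumerate}
\item[(i)] The bounded field $v(x)=x_1x/|x|^2$ does not belong to $vBMO_\sigma(\Omega)+GvBMO(\Omega)$.
\item[(ii)] If $\nu<\infty$, then Theorem \ref{M1} holds for $\Omega$ with $vBMO^{\infty,\nu}$ in place of $vBMO$ and $n$ in place of $n-1$.
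\end{enumerate}
\end{proposition}

\begin{proof}
(i) Suppose that $\nabla q\in vBMO(\Omega)$ and $\Delta q=\dv v=(n-1)x_1/|x|^2$ for $|x|>R$.
We have $\nabla d=x/|x|+O(1/|x|)$, and $\fint_{\Omega\cap B_s}|\nabla q|=O(\log s)$ by Jones' theorem.
The bound on $[\nabla d\cdot\nabla q]_{b^\infty(\Gamma)}$ thus implies $\int_{2R<|x|<s}|\partial_rq|\le Cs^n$.
On the other hand, $g(r):=\fint_{\partial B_1}q(r\theta)\theta_1\dH(\theta)$ solves
\[
g''+\frac{n-1}rg'-\frac{n-1}{r^2}g=\frac{n-1}{nr}.
\]
Hence $g(r)=\frac{n-1}{n^2}r\log r+c_1r+c_2r^{1-n}$.
So $g'(r)\to\infty$, which is a contradiction.

(ii) We repeat the previous subsection with $\R^n$ in place of $\R^n_+$ and without reflections.
Proposition \ref{HS} is replaced by \eqref{FS}.
The estimate over $D$ in Proposition \ref{GL} is not needed, because balls centered on $\Gamma$ with $\delta\le r<\nu$ are controlled by $\|w\|_{L^2(\Omega\cap B_{R+\nu})}\le CA$.
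In Proposition \ref{KER} the vector $a$ now ranges over all of $\R^n$.
The rest is unchanged.
\end{proof}

\section{Estimates for the index by a modulus of continuity}\label{sec:MOD}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem \ref{MOD} (i)]
Since $\ell(\omega)<\infty$, we have $\frac12\omega(r)\log(1/r)\le\int_r^{\sqrt r}\omega(t)\,dt/t\le C$ for small $r$.
Hence $\Omega$ is an $LMO$ domain, after a change of $\rho$ and $K$.

Let $z\in\Gamma$.
We choose coordinates with origin $z$ and $\n(z)=-\e_n$, and write $\Gamma$ near $z$ as the graph of $h$.
For large $k$, uniformly in $z$, we have $|\n_k+\e_n|\le C/k$ and $|\nabla'h|\le C/k$ in $B'_{r_k}$.
Since $\nabla'h=\n'/\sqrt{1-|\n'|^2}$, we also have
\begin{equation}\label{OSC}
|\nabla'h(x')-\nabla'h(y')|\le\omega(3r_k)+Ck^{-2}\quad\text{for}\quad x',y'\in B'_{r_k}.
\end{equation}
Let $r_{k+1}\le t\le r_k$.
We have $\n\dH=(\nabla'h,-1)\,dy'$, and the projection of $\Gamma\cap B_t$ onto $\R^{n-1}$ lies between $B'_{(1-C/k)t}$ and $B'_t$.
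For a unit vector $a\perp\e_n$ we obtain
\begin{equation}\label{QF}
a\cdot M(t)a=-\frac2{|B_1|}\int_{B'_1}(a\cdot y')\,\big(a\cdot\nabla'h(ty')\big)\,dy'+O(k^{-2}).
\end{equation}
If $\beta_m$ denotes the volume of the unit ball in $\R^m$, then $\beta_n=2\pi\beta_{n-2}/n$, and so
\begin{equation}\label{PI}
\int_{B'_1}|y_1|\,dy'=2\beta_{n-2}\int_0^1s(1-s^2)^{\frac{n-2}2}\,ds=\frac{|B_1|}\pi .
\end{equation}
Pairing $y'$ with $-y'$ in \eqref{QF} and using \eqref{OSC} and \eqref{PI}, we get
\[
a\cdot M_ka\le\omega(3r_k)/\pi+Ck^{-2}.
\]
As $|M_k|+|\n_k+\e_n|\le C/k$, the same bound holds for unit vectors $a\perp\n_k$.
For such $a$ we have $|T_ka|^2\le|a+M_ka|^2\le1+2a\cdot M_ka+Ck^{-2}$.
Hence $|T_k|\le1+\omega(3r_k)/\pi+Ck^{-2}$.
By the monotonicity of $\omega$,
\[
|\Phi_z(k,j)|\le C\exp\left(\frac1\pi\int_{r_k}^{r_j}\omega(t)\,\frac{dt}t\right).
\]
For every $\kappa>\ell(\omega)$, the right hand side is at most $C(k/j)^{\kappa/\pi}$.
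\end{proof}

\begin{remark}
If $\Omega$ is also convex, then $a\cdot\nabla'h$ is nondecreasing in the direction $a$, so the integral in \eqref{QF} is nonnegative.
Thus $\gamma(\Omega)=0$, however large the finite number $\ell(\omega)$ is.
\end{remark}

\subsection{An extremal perturbed half space}

\begin{proof}[Proof of Theorem \ref{MOD} (ii)]
We first reduce the problem to the case $\ell(\omega)<\infty$.
Let $\ell(\omega)=\infty$, so that $k\,\omega(r_k)$ is unbounded.
Let $\omega_*$ be the modulus which equals $2\pi/\log(1/r)$ for $r\le\mathrm e^{-2}$ and is constant afterwards.
If $2\pi/\omega(r_k)\le\log(1/r)\le k$ and $k$ is large, then $\omega(r)\geq\omega(r_k)\geq\omega_*(r)$.
The ratio of the endpoints of this range of $\log(1/r)$ is $k\,\omega(r_k)/2\pi$, which is unbounded.
Hence $\ell(\min(\omega,\omega_*))=2\pi$, and we may replace $\omega$ by $\min(\omega,\omega_*)$.

Now let $\pi\le\ell(\omega)<\infty$.
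Take $\chi\in C^\infty_{\mathrm c}(\R^{n-1})$ with $0\le\chi\le1$ and $\chi=1$ near $0'$, and set
\[
h(x'):=-\chi(x')\,\sigma(x_1),\qquad\sigma(s):=\frac12\int_0^{|s|}\omega(t)\,dt .
\]
By concavity, for $s,t\geq0$,
\[
\tfrac12\big(\omega(s)+\omega(t)\big)\le\omega\big(\tfrac{s+t}2\big),\qquad\tfrac12|\omega(s)-\omega(t)|\le\omega\big(\tfrac{|s-t|}2\big).
\]
Thus $|\sigma'(s)-\sigma'(t)|\le\omega(|s-t|/2)$ for all $s,t\in\R$.
For $x,y\in\partial\R^n_h$ with $r=|x-y|\le1$ we get
\[
|\n(x)-\n(y)|\le|\nabla'h(x')-\nabla'h(y')|\le\omega(r/2)+Cr .
\]
Since $\ell(\omega)>0$, the concave function $\omega$ has infinite slope at $0$.
Hence $(\omega(r)-\omega(r/2))/r\to\infty$ as $r\to0$, and the right hand side is at most $\omega(r)$ for small $r$.
So $\R^n_h$ is uniformly $C^{1,\omega}$, and it is an $LMO$ domain by (i).

We take $z=0$.
Near this point the domain is symmetric in each of $x_1,\dots,x_{n-1}$.
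For large $k$ we therefore have $\n_k=-\e_n$ and $T_k\e_1=(1+\e_1\cdot M_k\e_1)\e_1$.
By \eqref{QF}, for large $j$ and $k\geq j$,
\[
\log|\Phi_0(k,j)|\geq\frac1{|B_1|}\int_{B'_1}|y_1|\int_{r_k}^{r_j}\omega(t|y_1|)\,\frac{dt}t\,dy'-C .
\]
The inner integral is at least $\int_{r_k}^{r_j}\omega(t)\,dt/t-\omega(1)\log(1/|y_1|)$.
By \eqref{PI} we conclude that
\[
\log|\Phi_0(k,j)|\geq\frac1\pi\int_{r_k}^{r_j}\omega(t)\,\frac{dt}t-C .
\]
Hence \eqref{IND} implies $\ell(\omega)\le\pi\gamma$.
This shows that $\gamma(\R^n_h)\geq\ell(\omega)/\pi\geq1$ and completes the proof.
\end{proof}

\end{document}
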